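# Optimal Error Diagrams and Temporal Correlations in a Dissipative Fibre Bundle Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An error diagram shows how well one strategy forecasts large failures, but not how well the best strategy would do. We study this question for the dissipative fibre bundle with healing, whose two regimes were compared numerically by Moreno, Vázquez-Prada, Gómez and Pacheco. For a sufficiently homogeneous bundle of $N$ fibres we prove that system-size avalanches recur. One explicit alarm announces all of them and is active for a fraction $N^{-1/3}$ of the time, up to logarithms. For Weibull index $1\le\rho\le2$ we prove that there is a locally stable critical state, with avalanche exponent $3/2$ and a cutoff proportional to $N^{2/3}$. We find its optimal error diagram over all strategies that observe the loads. This diagram departs from the diagonal by an explicit Gaussian profile times $N^{-1/6}$. The times between large avalanches become exponentially distributed, so in this state their clustering does not survive the thermodynamic limit.

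## 1 Introduction

Slowly loaded disordered solids release energy in bursts of very different sizes, and so do seismic faults. Fibre bundles [1,2], spring-block systems [3] and sandpiles [4] reproduce much of this behaviour with simple threshold rules. They also allow one to ask whether the largest bursts can be foreseen. The usual measure of success is Molchan's error diagram, whose optimal boundary is obtained by raising an alarm whenever the conditional rate of target events exceeds a threshold [5]. For an interacting system this rate is rarely known.

Most work has therefore tested particular precursors by simulation [6]. For the Bak–Tang–Wiesenfeld (BTW) sandpile, predictability was attributed to finite size [7]. For the Manna sandpile it appears to persist [8], and spatial information improves on the total load as a precursor [9]. The closest analytical work we know is that of Shah [10], who computed prediction curves for two strategies in the directed sandpile. One of them exploits Gaussian density fluctuations and loses its advantage in large systems. These results concern chosen precursors and do not bound what another precursor could achieve.

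The fibre bundle introduced in [11] has a characteristic regime and a power-law regime, depending on the Weibull index $\rho$. Moreno, Vázquez-Prada, Gómez and Pacheco [12] simulated a waiting-time strategy in both. It worked well at $\rho=4$. At $\rho=2$ it did worse than chance, and large events were clustered, with power-law inter-occurrence times.

In this paper we treat that model rigorously for large $N$ and allow the forecaster to see every load. Theorem 1 gives asymptotically perfect forecasts in the characteristic regime. Theorem 2 gives the optimal error diagram of the critical state, including the exponent, shape and amplitude of its leading finite-size term.

## 2 Failure Model

We use the rules as stated in [12]; see also note [13].

1. There are $N$ fibres with loads $a_i$. Their thresholds are independent copies of a variable $\theta$ with $P(\theta>a)=S(a)=e^{-a^\rho}$, where $\rho\ge1$.
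2. Between avalanches all loads grow at unit rate in the natural time $t$.
3. A fibre that reaches its threshold fails and sends a fraction $1/N$ of its load to every fibre. Shares sent to broken fibres are lost.
4. Rule 3 is applied in parallel generations until no further fibre fails. This takes no natural time. The number of failures is the avalanche size $s$.
5. The broken fibres are then healed, with zero load and new thresholds.

We write $h(a)=\rho a^{\rho-1}$, $\mu=E\theta$ and $m=E\theta^2$.

A second clock resolves the avalanches, as in the random-walk description of static bundles [2]. Put the load released by failures in a reservoir, whose content per fibre is $W$, and deliver it continuously. Let $x$ be the total load that an unbreakable fibre would have received. In the clock $x$:

- Every intact load grows at unit rate.
- $W$ decreases at unit rate while it is positive. A failure at load $a$ raises it by $(a+o)/N$.
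- An avalanche ends when $W$ returns to zero, and $dt=\mathbf 1_{W=0}\,dx$.

The overshoot $o$ is the undelivered load of the current generation, which the parallel rule would have added to the failing fibre. It is determined by the past, and $0\le o\le W$. This description is exact. The *length* of an avalanche is its duration in $x$.

The *history* consists of all loads and failures so far, but not the thresholds of intact fibres. Given the history, an intact fibre fails at rate $h(a_i)$. Let $Z$ be the fraction of broken fibres and put
$$R=\frac1N\sum a_ih(a_i),\qquad r=\frac1N\sum h(a_i),\tag{1}$$
with sums over intact fibres. The quantity $R$ is the branching ratio. By the *drift* of a quantity we mean its expected rate of change from loading and failures.

**Conventions.** We observe the bundle for $0\le x\le X=N^b$, with any fixed $b\ge1$, and write $T=t(X)$. Let $\ell=(\log N)^2$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(N^{-k})$ for every $k$. The symbol $\tilde O$ hides a power of $\ell$ and denotes a bound valid w.o.p., uniformly in $x\le2X$. Once such a bound is proved, we may stop the process at its first violation and treat it as sure. Random $o(1)$ terms tend to zero in probability.

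A martingale with jumps at most $j$ and predictable variation at most $V$ ever exceeds $u$ in absolute value with probability at most $2\exp[-u^2/2(V+ju)]$ [14]. It is therefore $\tilde O(\sqrt V+j)$. When the integrand depends on the final time $x$, we apply this bound on a polynomially fine grid of values of $x$. This suffices because all our kernels are Hölder continuous on $[0,\infty)$, with constants $\tilde O(1)$.

For all the initial states used below, a union bound shows that w.o.p. no threshold exceeds $\ell$. Then $h$ and $(ah)'$ are at most $\Lambda=\rho^2\ell^{\rho-1}$, and the failures are dominated by a Poisson process of rate $N\Lambda$.

**Lemma 1.** *Let $0<\delta,\kappa<1$, and let $v$ be the elapsed length of an avalanche. The probability that $W+\delta v/2$ reaches $\kappa$ before the condition $R+Wr\le1-\delta$ has been violated is at most $2\exp(-N\delta\kappa/4\ell)$.*

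*Proof.* Put $\alpha=N\delta/4\ell$. Each jump $j$ of $\alpha W$ is at most $\delta/2$, so $e^j-1\le j(1+\delta/2)$. The drift of $e^{\alpha W}$ is then at most
$$\alpha e^{\alpha W}\,[-1+(1-\delta)(1+\delta/2)]\le-\tfrac12\alpha\delta\,e^{\alpha W}.$$
Hence the stopped process $e^{\alpha(W+\delta v/2)}$ is a supermartingale. It starts below 2, and the maximal inequality gives the claim. ∎

## 3 Error Diagrams and Temporal Correlations

A *strategy* is any process $A(x)\in\{0,1\}$ that is predictable from the history. It may depend on $N$ and use independent randomness. An avalanche is predicted if $A=1$ when it starts. The fraction of alarm time is $f_a=T^{-1}\int A\,dt$, and $f_e$ is the fraction of target avalanches that are not predicted. Random guessing gives $f_a+f_e=1$.

### 3.1 The characteristic regime

**Theorem 1.** *Start from the unloaded bundle. Put $\delta=(\ell^2\Lambda/N)^{1/3}$, and keep the alarm on while $R>1-3\delta$. The following hold w.o.p.*

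*(a) For every $\rho\ge1$, all avalanches with $s>2N\delta$ are predicted, and $\int A\,dt=\tilde O(N^{-1/3})X$.*

*(b) Fix $\beta>0$ and take as targets the avalanches with $s\ge\beta N$. If there are at least $\beta X$ of them, then*
$$f_e=0,\qquad f_a=\tilde O(N^{-1/3}).$$

*(c) There is a $\rho_0$ such that, for $\rho\ge\rho_0$, an avalanche with $s\ge0.6N$ starts in every subinterval of $[0,X]$ of length 30. Thus (b) applies with $\beta=1/40$.*

*Proof of (a).* The ratio $R$ rises at rate at most $\Lambda$ and only jumps downwards. In an unannounced avalanche, therefore, $R+Wr\le1-\delta$ as long as $v,W\le\delta/\Lambda$. By Lemma 1 with $\kappa=\delta^2/2\Lambda$, the length exceeds $\delta/\Lambda$ with probability at most $2e^{-\ell/8}$. Poisson domination then gives $s\le2N\delta$ for all such avalanches.

To bound the alarm time, let $\Psi=\delta^2(1-e^{-W/\delta^2})$. Its drift is at least
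$$\mathbf 1_{W=0}+e^{-W/\delta^2}(R-1)-\tilde O(1/N\delta^2).$$
Let $\chi(R)$ rise smoothly from 0 at $1-4\delta$ to 1 at $1-3\delta$. Its drift is $\tilde O(1/\delta)$ and its jumps are $\tilde O(1/N\delta)$. Also $\Psi\le\delta^2$, and the jumps of $\Psi$ are $\tilde O(1/N)$. Hence $\chi\Psi$ has drift at least $\chi\mathbf 1_{W=0}-\tilde O(\delta)$ and martingale part $\tilde O(\sqrt{X/N})$. Integration gives $\int A\,dt\le\int\chi\,dt=\tilde O(\delta)X$.

*Proof of (b).* The stored load $N^{-1}\sum a_i+W$ starts at zero and stays nonnegative. It grows at rate $\mathbf 1_{W=0}-Z$ and jumps by $o/N$ at each failure. So $T$ is at least the sum of $\int Z\,dx-\sum_jo_j/N$ over completed avalanches.

The product $ZW$ vanishes at both ends of an avalanche and decreases at rate $Z$. At the $j$th failure, whose threshold we call $\theta_j$, it jumps by at least $j\theta_j/N^2+o_j/N$. Each avalanche therefore contributes at least $N^{-2}\sum_jj\theta_j$.

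Under the hypothesis, at least $(\beta X-1)\beta N/2$ failures have $j\ge\beta N/2$. W.o.p. each fibre uses at most $2X/\mu$ thresholds, and at most $4\theta_0^\rho NX/\mu$ of all these lie below a fixed $\theta_0$. Choosing $\theta_0$ small gives $T\ge cX$ with $c>0$. Now apply (a).

*Proof of (c).* We show that a large synchronized group must absorb other fibres, a mechanism familiar from pulse-coupled oscillators [15]. Fix a small $\sigma>0$ and call a threshold *bad* if $|\theta-1|>\sigma$. Take $\rho$ so large that $E[(1+\theta)^2;\text{bad}]\le\sigma$. Constants in $O(\sigma)$ are absolute.

A fibre draws at most two good thresholds in a unit interval of $x$. Any $3N$ consecutive draws contain more than $2N$ good ones w.o.p., so a unit interval contains fewer than $3N$ draws. A threshold still held $k$ units after it was drawn exceeds $k$. Apply concentration to blocks of $3N$ draws and sum over $k\le\ell$. This shows that the sum of $1+\theta$ over bad thresholds held during any window of length 30 is $O(\sigma)N$.

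The rest of the argument is deterministic. An avalanche has length $\sum_j(\theta_j+o_j)/N$, and $o_j$ is at most the sum of the preceding terms. Hence
$$\text{length}\le e^{s/N}-1+O(\sigma)<2.\tag{2}$$
Applying this bound first to its initial two units shows that the avalanche does fit in a window.

Suppose that at least $0.6N$ fibres are healed at $x=e_0$, or that $e_0=0$. Assume that no avalanche with $s\ge0.6N$ starts in the next 25 units. Call a fibre *regular* if it holds no bad threshold during $[e_0,e_0+30]$, and let $C_0$ be the set of regular fibres with zero load at $e_0$.

All of $C_0$ fails in the interval $I=[e_0+1-\sigma,e_0+1+\sigma]$. Call a failure in $I$ *exceptional* if its avalanche also ends in $I$. The load released by exceptional failures is delivered within $I$, so it totals at most $2\sigma N$. Only $O(\sigma)N$ regular fibres can therefore have one. Consequently one avalanche $M_1$, in progress at the right end of $I$, contains all but $O(\sigma)N$ fibres of $C_0$. Call these fibres $C_1$, and let $M_1$ end at $e_1$.

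Repeat the construction to obtain $M_k,C_k,e_k$ for $k\le13$. We have $C_k\subset C_1$ and $(0.6-O(\sigma))N\le|C_k|\le|M_k|<0.6N$. Three facts follow.

- The load released by $C_k$ and the bound (2) give $1.6-O(\sigma)\le e_k-e_{k-1}\le1.9$.
- Avalanches in the gap between $e_{k-1}$ and the start of $M_k$ avoid $C_k$. Their length is at most $e^{0.4}-1+O(\sigma)<0.5$.
- The $M_k$ together involve at most $(0.6+O(\sigma))N$ fibres.

For small $\sigma$ there is thus a regular fibre that belongs to no $M_k$ and has no exceptional failure. It fails at least once in each gap, because $e_k-e_{k-1}>1+\sigma$. It fails at most once, because a second failure would be exceptional. Its first and thirteenth failures are at most $12(1.5+\sigma)=18+12\sigma$ apart. They are also at least $e_{12}-e_0-1-\sigma\ge18.2-O(\sigma)$ apart. This is a contradiction, and (c) follows by induction. ∎

### 3.2 The power-law regime

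Define
$$\varepsilon=\Big(\frac{m}{2\mu^2N}\Big)^{1/3},\qquad \nu_\infty(da)=\frac{S(a)}\mu\,da,\qquad \nu_*=(1-\varepsilon)\nu_\infty+\varepsilon\delta_0 ,\tag{3}$$
where $\delta_0$ is the unit mass at zero load. We consider two kinds of initial state.

- **(i)** $1\le\rho\le2$, and the loads are independent with a law $\bar\nu$ such that $\int e^{a/2}|\bar\nu-\nu_*|(da)\le\eta_0\varepsilon$. Here $\eta_0>0$ is a small constant depending only on $\rho$. Each threshold is conditioned to exceed its load.
- **(ii)** $\rho=1$, and the bundle is unloaded.

Put $z=(1-R)/\varepsilon$ and $\xi=N^{1/6}(z-1)$. The targets are the avalanches with $s\ge yN\varepsilon$, for a fixed $y>0$. Set
$$G(y,z)=\int_y^\infty\frac{e^{-z^2v/4}}{\sqrt{4\pi v^3}}\,dv,\qquad B(y)=-\partial_z\log G(y,1)=\frac{2\,\Gamma(\frac12,\frac y4)}{\Gamma(-\frac12,\frac y4)}.\tag{4}$$
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function.

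**Theorem 2.** *In cases (i) and (ii) the following hold as $N\to\infty$.*

*(a) All avalanches have size $\tilde O(N^{2/3})$, and $R=1-\varepsilon+\tilde O(N^{-1/2})$ for $x\ge\ell$. The empirical distribution of $\xi$ over natural time tends to a centred Gaussian. Its variance $\gamma^2>0$ is given by (17), and equals 5 for $\rho=1$.*

*(b) The fraction of avalanches that are targets is $(1+o(1))\,G(y,1)/N\varepsilon^2$. Thus on this scale the size distribution is proportional to $s^{-3/2}e^{-s/4N\varepsilon}$.*

*(c) Every strategy satisfies*
$$|1-f_a-f_e|\le N^{-1/6}\Big[\gamma\,B(y)\,\varphi\big(\Phi^{-1}(f_a)\big)+o(1)\Big].\tag{5}$$
*For $0<\alpha<1$, the alarm $\{\xi<\gamma\Phi^{-1}(\alpha)\}$ has $f_a\to\alpha$ and attains equality, with $1-f_a-f_e>0$.*

*(d) Let $\lambda=G(y,1)/\mu\varepsilon^2$, and let $\Delta t$ denote the natural time between successive targets. The empirical distribution of $\lambda\Delta t$ tends to the exponential law of mean one.*

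The proof occupies Sections 3.3–3.6.

### 3.3 Response of the bundle and stability

Let $P_u$ be the transition operator for the load of a single fibre that is healed immediately. This is the age process of a renewal process, and $\nu_\infty$ is its invariant law. The lifetime density $hS$ is bounded and decays exponentially. Hence the renewal density $U$ is bounded, and $U(u)-1/\mu=O(e^{-cu})$ for some $c>0$ [16].

For $g(a)=a^p$ with $p>0$, we have $P_ug(0)=(gS+gS*U)(u)$. Its derivative in $u$ is
$$k_g=(gS)'+gS/\mu+(gS)'*(U-1/\mu).\tag{6}$$
The residual life at any load is stochastically smaller than $\theta$. Conditioning on the first failure therefore gives
$$|P_ug(a)-\nu_\infty g|\le C(1+a)^pe^{-cu},\qquad\int_0^\infty e^{cu}|k_g|\,du<\infty,\tag{7}$$
as well as Hölder continuity of $P_ug(a)$ in $u$.

Let $\nu_x$ be the empirical law of the loads, with broken fibres placed at zero. Let $M(du,da)$ be the compensated counting measure of the failures, marked by their load $a$. For fixed $x$, the process $u\mapsto P_{x-u}g(a_i(u))$ has no drift while fibre $i$ is intact. It has drift $-k_g(x-u)$ while the fibre is broken, and it does not jump at healing. Summing over fibres gives the exact identity
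$$\nu_xg=\nu_0P_xg-(k_g*Z)(x)-\frac1N\int_0^x\!\!\int\big[P_{x-u}g(a)-P_{x-u}g(0)\big]M(du,da).\tag{8}$$
By (7), the last term is $\tilde O(N^{-1/2})$. The identity can equally be started at any later time.

From now on $g(a)=ah(a)$, so that $R=\nu_xg$ and $\nu_\infty g=1$. Write
$$K=k_g,\qquad D(u,a)=P_ug(a)-P_ug(0).$$
By (6), $K$ is Hölder continuous on $[0,\infty)$, decays exponentially, and satisfies $\int e^{cu}|dK|<\infty$. The next lemma expresses the stability of the critical state.

**Lemma 2.** *For $1\le\rho\le2$, the solution $H$ of $H=K-2K*H$ has the same three properties, with a smaller $c>0$.*

*Proof.* Hats denote Laplace transforms. By the Paley–Wiener theorem [17], $H$ is integrable if $K$ is integrable and $1+2\hat K$ has no zero in the closed right half-plane. If this condition holds, it also holds for $e^{cu}K$ with small $c$, because $\hat K$ is analytic in a larger half-plane and vanishes at infinity. Then $e^{cu}H$ is integrable, and the three properties follow from the equation for $H$.

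The renewal equation gives $\hat K\hat S=\widehat{gS}$. Therefore $(1+2\hat K)\hat S=\hat\psi$, where $\psi=S-2aS'$. It suffices to show that $\hat\psi$ has no zero in the closed right half-plane.

For $\rho=2$ and $v>0$, the sine transform of $\psi$ is
$$\int_0^\infty(1+4a^2)e^{-a^2}\sin(2va)\,da=2v-(4v^2-3)e^{-v^2}\!\int_0^ve^{u^2}du=ve^{-v^2}\sum_{n\ge0}\frac{2n-5}{4n^2-1}\frac{v^{2n}}{n!}.$$
The terms with $n\ge3$ are positive. With $u=v^2$, the series is thus at least
$$5-\Big(u-\frac{u^4}{504}\Big)-\Big(\frac{u^2}{30}-\frac{u^3}{210}\Big)>5-3.8-0.3>0 .$$
Here the two brackets have their maxima at $u=126^{1/3}$ and $u=14/3$.

For $\rho<2$, the function $e^{-u^{\rho/2}}$ is completely monotone. So $S(a)=Ee^{-Va^2}$ for a positive random variable $V$, and $\psi(a)=E(1+4Va^2)e^{-Va^2}$. The sine transform is again positive.

Now $-\mathrm{Im}\,\hat\psi$ is harmonic in the first quadrant. It vanishes on the real axis and at infinity, and it is positive on the imaginary axis. It is therefore positive inside. Finally, $\hat\psi>0$ on the nonnegative real axis, and complex conjugation covers the fourth quadrant. ∎

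### 3.4 Persistence of the critical state

Let $\tau$ be the first $x$ at which $z<1/2$. We work before $\tau$ and will show that it is not reached. Lemma 1 with $\delta=\varepsilon/3$ and $\kappa=\ell^2\varepsilon^2$, followed by Poisson domination, gives
$$W=\tilde O(\varepsilon^2),\qquad v=\tilde O(\varepsilon),\qquad Z=\tilde O(\varepsilon).\tag{9}$$

Put $x_0=0$ in case (i) and $x_0=\log(1/\varepsilon)$ in case (ii). In case (ii), $\delta_0P_x$ is the law of $\min(\theta,x)$ and $K(u)=e^{-u}$. Then (8) gives $1-R\ge e^{-x}-\tilde O(N^{-1/2})$, so $z\ge1-o(1)$ up to $x_0$.

In both cases, (8) and (9) show that for $x\ge x_0$ each fixed moment of $\nu_x$ differs from that of $\nu_\infty$ by $\tilde O(\varepsilon)$. In particular $z=\tilde O(1)$, and
$$r=\frac1\mu+\tilde O(\varepsilon),\qquad\frac1N\sum a_i^2h(a_i)=\frac m\mu+\tilde O(\varepsilon),\qquad\frac1N\sum(g'-gh)(a_i)=\tilde O(\varepsilon).\tag{10}$$
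The last sum is the drift of $R$. Its limit vanishes because $\int_0^\infty(gS)'da=0$.

Introduce the fast variables $w=W/\mu\varepsilon^2$ and $q=Z/\varepsilon$, and the fast time $x/\mu\varepsilon$. During an avalanche, failures occur at rate $O(\varepsilon^{-2})$ in fast time. By (3) and (10), per unit fast time:

- $w$ has jumps $\tilde O(\varepsilon)$, drift $-z+\tilde O(\varepsilon)$ and variance $2+\tilde O(\varepsilon)$.
- $q$ has jumps $O(\varepsilon^2)$ and drift $1+\tilde O(\varepsilon)$.
- $z$ has jumps $\tilde O(\varepsilon^2)$ and drift $\tilde O(\varepsilon)$.

By Taylor's formula, a smooth function $Q(w,q,z)$ then has fast-time drift
$$\mathcal AQ+\tilde O(\varepsilon)\|Q\|,\qquad \mathcal A=\partial_w^2-z\partial_w+\partial_q .\tag{11}$$
Here $\|Q\|$ is the maximum, over the range of one jump, of
$$|Q_w|+|Q_q|+|Q_z|+|Q_{ww}|+|Q_{wq}|+|Q_{wz}|+|Q_{www}|+\varepsilon\big(|Q_{qq}|+|Q_{qz}|+|Q_{zz}|\big).$$
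Formula (11) also holds between avalanches if $Q_w(0,0,z)=0$. Healing leaves $Q$ unchanged if $Q(0,q,z)=0$.

We average over the fast variables by the method of perturbed test functions [18]. The following three functions satisfy both conditions:
$$\begin{aligned}
Q_1&=qw/z+w^2/2z^2,&\mathcal AQ_1&=z^{-2}-q,\\
Q_2&=qw+w^2,&\mathcal AQ_2\big|_{z=1}&=2-(q+w),\\
Q_3&=q^2w+2qw^2+w^3+4qw+5w^2,\quad&\mathcal AQ_3\big|_{z=1}&=10-(q+w)^2.
\end{aligned}\tag{12}$$
Each is $\tilde O(1)$ and obeys
$$\mu\varepsilon\,dQ=\big(\mathcal AQ+\tilde O(\varepsilon)\big)dx+\frac1{N\varepsilon}\int\big(aQ_w+\tilde O(\varepsilon)\big)M(dx,da).\tag{13}$$

Put $\zeta=z-1$ and $Y=\partial_wQ_1=q/z+w/z^2$. Start (8) at $x_0$, and use (13) for $Q_1$ to eliminate $Z=\varepsilon q$. After integration by parts against $K$, the term $\mu\varepsilon\,dQ_1$ contributes $\tilde O(\varepsilon)$. Since $1-\nu_*P_ug=\varepsilon(1-\int_0^uK)$, we obtain
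$$\zeta=I+K*(z^{-2}-1)+\frac1{N\varepsilon}\int_{x_0}^x\!\!\int\big[aY(u-)K(x-u)+D(x-u,a)\big]M(du,da)+\tilde O(\varepsilon).\tag{14}$$
Convolutions now start at $x_0$, and $I(x)=\varepsilon^{-1}(\nu_*-\nu_{x_0})P_{x-x_0}g$. Adding $2K*\zeta$ to both sides and inverting with Lemma 2 gives
$$\zeta=I-2H*I+H*(z^{-2}-1+2\zeta)+\mathcal G+\tilde O(\varepsilon),\tag{15}$$
where
$$\mathcal G(x)=\frac1{N\varepsilon}\int_{x_0}^x\!\!\int\big[aY(u-)H(x-u)+J(x-u,a)\big]M(du,da),\qquad J=D-2H*D .\tag{16}$$
The stochastic integrals in (14) and (16) are $\tilde O(N^{-1/6})$. For $z\ge1/2$ we also have $|z^{-2}-1+2\zeta|\le C_1\zeta^2$.

*Case (i).* By (7) and concentration of the initial sample, $|I|\le C\eta_0+\tilde O(N^{-1/6})$. Choose $\eta<1/2$ with $C_1\eta\int e^{cu}|H|\,du\le1/4$, and then choose $\eta_0$ much smaller than $\eta$. As long as $|\zeta|\le\eta$, equation (15) gives $|\zeta|\le\eta/2$. The jumps of $\zeta$ are $o(1)$, so $\zeta$ never leaves $[-\eta,\eta]$. Equation (15) then implies
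$$|\zeta|\le\tilde O(\varepsilon^{-1})e^{-cx}+C_1\eta\,|H|*|\zeta|+\tilde O(N^{-1/6}).$$
Iterating this inequality removes the middle term at the cost of a constant factor.

*Case (ii).* Here $I=\zeta(x_0)e^{-(x-x_0)}$. The sum $\bar\zeta$ of the first two terms in (14) equals $\zeta+\tilde O(N^{-1/6})$ and satisfies
$$\bar\zeta'=-\Big(1+\frac{1+z}{z^2}\Big)\bar\zeta+\tilde O(N^{-1/6}).$$
Hence, up to $\tilde O(N^{-1/6})$, $\zeta(x)$ equals $\zeta(x_0)$ times a factor in $(0,e^{-(x-x_0)}]$. We already know that $-o(1)\le\zeta(x_0)\le\tilde O(1)$.

In both cases $\tau$ is w.o.p. not reached, and $\zeta=\tilde O(N^{-1/6})$ for $x\ge\ell$. Together with (9), this proves the first sentence of Theorem 2(a). Substitution in (15) gives $\zeta=\mathcal G+\tilde O(N^{-1/3})$ for $x\ge2\ell$.

### 3.5 Fluctuations of the branching ratio

Apply (13) to $Q_2$ and $Q_3$. On every interval of fixed length after $\ell$, the averages of $Y$ and $Y^2$ are $2+\tilde O(N^{-1/6})$ and $10+\tilde O(N^{-1/6})$. Since $Y\ge0$, the same limits hold for averages with continuous weights.

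The law $\nu_\infty$ has an exponential moment and is therefore determined by its moments. So $N^{-1}\sum h(a_i)F(a_i)\to EF(\theta)/\mu$, uniformly in $x\ge\ell$, for every continuous $F$ of polynomial growth.

The exponential decay of $H$ and $J$ controls the distant past in (16). For $x\ge2\ell$, the predictable variation of the integral defining $N^{1/6}\mathcal G(x)$ is thus bounded by a constant w.o.p., and it tends to
$$\gamma^2=\frac1\mu\Big(\frac{2\mu^2}m\Big)^{2/3}\int_0^\infty E\Big[\big(J(u,\theta)+2\theta H(u)\big)^2+6\theta^2H(u)^2\Big]du .\tag{17}$$
For $\rho=1$ we have $H=e^{-3u}$ and $J=ae^{-3u}$, which gives $\gamma^2=5$.

The jumps of these integrals tend to zero. So does the covariation of the integrals for $x$ and $x'$ when $|x-x'|\ge\ell$. By the martingale central limit theorem [18], any such pair tends to two independent centred Gaussians of variance $\gamma^2$. Chebyshev's inequality now gives
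$$\frac1X\int_{2\ell}^X\chi(\xi)\,dx\to E\chi(\gamma\mathcal N)\tag{18}$$
for bounded Lipschitz $\chi$, where $\mathcal N$ is standard normal. The uniform bound on second moments extends (18) to all Lipschitz $\chi$.

To pass to natural time, let $\chi$ have bounded first and second derivatives. Then $\chi(\xi)$ has size and drift $\tilde O(N^{1/6})$, and jumps $\tilde O(N^{-1/2})$. The drift of $W$ is $\mathbf 1_{W=0}-\varepsilon z+\tilde O(\varepsilon^2)$. The drift of $W\chi(\xi)$ is therefore
$$\chi(\xi)\,(\mathbf 1_{W=0}-\varepsilon z)+\tilde O(N^{-1/2}),$$
and its martingale part is $\tilde O(\varepsilon\sqrt X)$. Integrating over $[2\ell,X]$ and using (18), we find
$$\int\chi(\xi)\,dt=\varepsilon X\,\big[E\chi(\gamma\mathcal N)+o(1)\big].\tag{19}$$

The stretch $x\le2\ell$ lasts at most $2\ell$ in natural time, so $T\sim\varepsilon X$. This completes Theorem 2(a). Avalanches start at rate $Nr$ in natural time, so their number is asymptotic to $NT/\mu$.

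### 3.6 Forecasting and inter-occurrence times

To detect an effect of order $N^{-1/6}$, we need the probability of a target with a smaller relative error.

**Lemma 3.** *Let the $k$th avalanche start at $x_k\in[2\ell,X]$. Let $w_k$ be its initial value of $w$, and put $z_k=z(x_k-)$. Given the history at $x_k$, it is a target with probability*
$$w_kG(y,z_k)+\tilde O(\varepsilon^{5/3})+O(b_k),$$
*where $b_k\ge0$ and $E\sum_kb_k$ is smaller than any inverse power of $N$.*

*Proof.* By (9) and the estimates preceding (11), $z=z_k+\tilde O(\varepsilon)$ throughout the avalanche. Let $b_k$ be the conditional probability that one of our w.o.p. bounds is first violated during this avalanche. These events are disjoint, which gives the bound on $E\sum b_k$.

A Brownian motion with drift $-z_k$ and variance 2, started at $w$, avoids zero for a time $u>0$ with probability
$$\Pi(w,u)=\Phi\Big(\frac{w-z_ku}{\sqrt{2u}}\Big)-e^{z_kw}\,\Phi\Big(\frac{-w-z_ku}{\sqrt{2u}}\Big).$$
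Put $\Pi=1$ for $u\le0$. For $0<u\le y+1$, differentiation gives $\Pi_w(0,u)=G(u,z_k)$ and
$$|\Pi_w|\le Cu^{-1/2},\quad|\Pi_u|\le Cu^{-1},\quad|\Pi_{wu}|\le Cu^{-3/2},\quad|\Pi_{uu}|\le Cu^{-2}.$$

Let $d=\varepsilon^{2/3}$. Take smooth probability densities $\phi_+$ and $\phi_-$ supported in $(0,1)$ and $(-1,0)$, and define
$$Q^\pm(w,q)=\int\Pi(w,\,y-q+vd)\,\phi_\pm(v)\,dv .$$
These functions solve $Q_{ww}=z_kQ_w-Q_q$ and satisfy $Q^+(0,q)\le\mathbf 1_{q\ge y}\le Q^-(0,q)$. Both equal 1 for $q\ge y+d$.

Put $\Delta=d+|y-q|$. The four derivative bounds pass to $Q^\pm$, with $q$-derivatives in place of $u$-derivatives and $\Delta$ in place of $u$. For $|y-q|>2d$ this is immediate. Otherwise we let the $q$-derivatives act on $\phi_\pm$, and use $0\le\Pi\le1$ and the integrability of $u^{-1/2}$. The differential equation then bounds $Q_{ww}$ and $Q_{www}$, so $\|Q^\pm\|\le C\Delta^{-3/2}$. By (11), the fast-time drift of $Q^\pm$ is $\tilde O(\varepsilon)\Delta^{-3/2}$.

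The drift of $w$ is below $-1/3$. Hence the mean fast-time duration of the avalanche is at most $3w_k=\tilde O(\varepsilon)$. The drift of $q$ lies in $[1/2,2]$, so $q$ reaches $y/2$ with probability $\tilde O(\varepsilon)$. After that, the mean time spent at each value of $q$ is at most twice the spacing between its values. The expected integral of the drift of $Q^\pm$ is therefore
$$\tilde O(\varepsilon^2)\Big(1+\int\Delta^{-3/2}dq\Big)=\tilde O(\varepsilon^2d^{-1/2})=\tilde O(\varepsilon^{5/3}).$$

At the start of the avalanche, $Q^\pm=w_k[G(y,z_k)+\tilde O(d)]$. At its end, just before healing, $w=0$ and $q=s/N\varepsilon$. Optional stopping completes the proof. ∎

*Proof of Theorem 2(b) and (c).* Let $n_A$ be the number of predicted targets. Let $\langle\cdot\rangle$ denote the natural-time average over $2\ell\le x\le X$. An avalanche started by a fibre with load $a$ has $w_k=a/N\mu\varepsilon^2$. Hence $\sum_kA(x_k)w_kG(y,z_k)$ has compensator
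$$\frac1{\mu\varepsilon^2}\int A\,R\,G(y,z)\,dt .$$
Relative to $\lambda T$, which is of order $X/\varepsilon$, the errors in replacing $n_A$ by this integral are as follows.

- Lemma 3 contributes $\tilde O(\varepsilon^{2/3})=\tilde O(N^{-2/9})$.
- The martingale terms contribute $\tilde O(\sqrt{\varepsilon/X})$.
- The stretch $x\le2\ell$, which contains $\tilde O(1/\varepsilon)$ targets, contributes $\tilde O(1/X)$.

All three are $o(N^{-1/6})$, and so is $f_a-\langle A\rangle$. Expanding $G$ about $z=1$ gives
$$n_A=\lambda T\,\big[f_a-B(y)N^{-1/6}\langle A\xi\rangle+o(N^{-1/6})\big].\tag{20}$$
Taking $A\equiv1$ proves (b). By (19), $\langle\xi\rangle\to0$. Dividing (20) by its value for $A\equiv1$ therefore yields
$$N^{1/6}(1-f_a-f_e)=-B(y)\langle A\xi\rangle+o(1).$$

It remains to apply the threshold argument of [5]. For every real $c$,
$$-\langle A\xi\rangle\le\langle(c-\xi)^+\rangle-c\langle A\rangle,$$
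with equality for $A=\mathbf 1_{\xi<c}$. Equation (19) gives weak convergence together with convergence of the first absolute moment. So $\langle(c-\xi)^+\rangle\to E(c-\gamma\mathcal N)^+$ uniformly in $c$. Moreover,
$$\inf_c\big[E(c-\gamma\mathcal N)^+-c\alpha\big]=\gamma\,\varphi(\Phi^{-1}(\alpha)),$$
with the minimum at $c=\gamma\Phi^{-1}(\alpha)$. This proves the upper bound on $1-f_a-f_e$ and shows that it is attained. Replacing $\xi$ by $-\xi$ proves the lower bound. ∎

*Proof of Theorem 2(d).* Let $F_N$ be the empirical distribution function of $\lambda\Delta t$. Use the strategy of [12], in which the alarm is off only during a natural time $u/\lambda$ after each target. The number of targets is asymptotic to $\lambda T$, so
$$f_e=F_N(u)+o(1),\qquad1-f_a=\int_0^u(1-F_N(v))\,dv+o(1).$$
By (c), $F_N(u)=\int_0^u(1-F_N)\,dv+o(1)$ for every $u$. Bounded convergence and Gronwall's inequality give $F_N(u)\to1-e^{-u}$. ∎

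## 4 Discussion and Conclusions

One observable, the branching ratio $R=\rho N^{-1}\sum a_i^\rho$, governs forecasting in both regimes. In the characteristic regime the bundle spends little natural time near $R=1$, and large events can start only there. In the critical state, dissipation holds $1-R$ at order $N^{-1/3}$, while its fluctuations are only of order $N^{-1/2}$. The ratio of these two scales is the $N^{-1/6}$ in (5). At that order, the individual loads and the past catalogue add nothing to the current value of $R$.

Theorem 2 changes the interpretation of the clustering found in [12]. There it was contrasted with the diagonal error diagram of the BTW model and likened to clustering in the nonconservative spring-block model [3]. For targets on the scale of the cutoff, the critical bundle also has a diagonal limiting diagram, whatever the strategy. This does not conflict with the simulations, because convergence is very slow. At $\rho=1$ and $N=10^4$, the leading relative fluctuation of $1-R$ is $\sqrt5\,N^{-1/6}\approx0.48$. A rate that fluctuates so strongly is a plausible source of clustering, although we have not derived the finite-size distribution of $\Delta t$. For $\rho=2$ and $N=50000$, equation (3) gives $N\varepsilon\approx1.2\times10^3$, close to the size at which [12] reports the onset of finite-size effects.

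In mean-field models, a fixed rate of dissipation produces a finite cutoff [19]. Here the rate is set by the avalanches themselves and vanishes as $N^{-1/3}$. Some fault models also display both Gutenberg–Richter and characteristic behaviour [20]. Our results suggest that clustering in such models should be followed over a wide range of sizes before it is taken to be intrinsic.

Several questions remain open. For $1<\rho\le2$ we have proved local attraction and persistence for any polynomial time, but not that the unloaded bundle reaches the critical state. Our $\rho_0$ is large and not explicit. At $\rho=4$, Theorem 1(b) is therefore conditional on the recurrence of system-size events, which has been observed numerically [11,12]. Finally, Theorem 2 treats fixed $y$. Since $B(y)\sim y/2$ for large $y$, formula (5) suggests that much rarer events, of size about $N^{5/6}$, can be predicted with a gain that does not vanish. We have not proved this.

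## References

1. H. E. Daniels, *Proc. R. Soc. London A* **183**, 405 (1945).
2. P. C. Hemmer and A. Hansen, *J. Appl. Mech.* **59**, 909 (1992); D. Sornette, *J. Phys. I France* **2**, 2089 (1992).
3. Z. Olami, H. J. S. Feder and K. Christensen, *Phys. Rev. Lett.* **68**, 1244 (1992); K. Christensen and Z. Olami, *J. Geophys. Res.* **97**, 8729 (1992).
4. P. Bak, C. Tang and K. Wiesenfeld, *Phys. Rev. Lett.* **59**, 381 (1987).
5. G. M. Molchan and Y. Y. Kagan, *J. Geophys. Res.* **97**, 4823 (1992); G. M. Molchan, *Pure Appl. Geophys.* **149**, 233 (1997).
6. S. L. Pepke and J. M. Carlson, *Phys. Rev. E* **50**, 236 (1994).
7. A. Garber, S. Hallerberg and H. Kantz, *Phys. Rev. E* **80**, 026124 (2009).
8. D. Sapozhnikov, A. Shapoval and M. Shnirman, *Sci. Rep.* **14**, 29259 (2024).
9. K. P. Orzechowski, J. Sienkiewicz and P. Fronczak, e-print arXiv:2611.19014 (2026).
10. D. Shah, e-print arXiv:2508.01182 (2025).
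11. Y. Moreno, J. B. Gómez and A. F. Pacheco, *Physica A* **274**, 400 (1999).
12. Y. Moreno, M. Vázquez-Prada, J. B. Gómez and A. F. Pacheco, e-print cond-mat/0304365 (2003).
13. In [11], the load of a generation of $n$ failures is divided among the other $N-n$ fibres. We divide it among all $N$, following the statement in [12].
14. D. A. Freedman, *Ann. Probab.* **3**, 100 (1975); for continuous time, S. van de Geer, *Ann. Statist.* **23**, 1779 (1995).
15. R. E. Mirollo and S. H. Strogatz, *SIAM J. Appl. Math.* **50**, 1645 (1990).
16. S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, New York, 2003), Sect. VII.2.
17. G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2.
18. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, New York, 1986), Chaps. 7 and 12.
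19. K. B. Lauritsen, S. Zapperi and H. E. Stanley, *Phys. Rev. E* **54**, 2483 (1996); H.-M. Bröker and P. Grassberger, *Phys. Rev. E* **56**, 3944 (1997); M.-L. Chabanol and V. Hakim, *Phys. Rev. E* **56**, R2343 (1997).
20. K. Dahmen, D. Ertaş and Y. Ben-Zion, *Phys. Rev. E* **58**, 1494 (1998).
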